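# The spectrum of the integrated covariance matrix in noisy high-frequency data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the eigenvalues of a $p\times p$ integrated covariance matrix can be estimated from $n$ noisy price observations. With noise variance $\eta$, the effective sample size is $N=n\wedge\sqrt{n/\eta}$. If the spot covariance is exogenous, with arbitrary variation in time, the minimax rate for the mean absolute error of the eigenvalues is $\sqrt{p/N}/\log p$ for $p\le N$ and $\log(ep/N)/\log p$ for $p>N$. If it may react to past prices, the rate is $\sqrt{p/N}\wedge1$. The optimal estimator multiplies local spectral estimates from disjoint time windows. As a special case we obtain the minimax rate for the population spectrum of an i.i.d. Gaussian sample.

*Keywords:* High-frequency data, microstructure noise, high-dimensional covariance matrix, spectral distribution, minimax rate

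## 1. Introduction

The eigenvalues of the integrated covariance matrix describe how the risk of a set of assets is spread over uncorrelated portfolios. They enter principal component analysis, shrinkage estimation and portfolio choice. High-frequency data seem to offer enough observations to estimate them. Microstructure noise, however, reduces the effective sample size from $n$ to about $\sqrt n$, which is often comparable to the number $p$ of assets. The eigenvalues of the usual covariance estimators are then inconsistent.

For i.i.d. samples, the distortion can be undone by inverting the Marčenko–Pastur equation, see El Karoui (2008) and Ledoit and Wolf (2015). Kong and Valiant (2017) estimate the moments of the spectrum instead and obtain consistency even for some $p\gg n$. For $p\asymp n$ their error bound is of order $\log\log p/\log p$. We are not aware of a matching lower bound.

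High-frequency data are harder, because the covariance changes over time. Zheng and Li (2011) show that the limiting spectrum of the realized covariance depends on the whole covariance path, see also Heinrich and Podolskij (2014). They recover the spectrum when the spot covariance is a scalar process times a fixed matrix, so that correlations are constant. Xia and Zheng (2018) prove consistency under noise for the same class, with $p\asymp\sqrt n$. To our knowledge it has remained open whether the spectrum can be recovered in these dimensions for a general covariance path, and at which rate.

This article answers both questions, with upper and lower bounds that agree up to universal constants for all dimensions, sample sizes and noise levels. For an exogenous covariance path, no structure and no smoothness in time are needed. At a fixed noise level the spectrum can be estimated consistently if and only if $p\le n^{1/2+o(1)}$, and the optimal rate for $p\asymp\sqrt n$ is $1/\log p$. If the covariance may react to past prices, consistency requires $p=o(\sqrt n)$, and the plug-in estimator is already rate-optimal.

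We use local spectral statistics, as in the test for common price and volatility jumps of Bibinger and Winkelmann (2018). They compute noise-robust spectral estimates on disjoint windows, following Reiß (2011), and combine them so that only a second-order term remains. We multiply such estimates to correct a bias at all orders, and the second-order correction resembles their term.

Several other ingredients have precedents. Products over distinct observations are used by Kong and Valiant (2017) and, for quantum states, by Pelecanos et al. (2025). Localization by a pilot estimator follows Han et al. (2018). Randomly ordered matrix products appear in Childs et al. (2019). Our first lower bound combines moment-matching priors, as in Lepski et al. (1999), with the likelihood ratio of a weak spike, as in Onatski et al. (2013).

Section 2 sets out the model and constructs the estimator. Section 3.1 discusses the assumptions and Section 3.2 states the results. Section 4 comments on implementation, Section 5 concludes, and Section 6 contains the proofs.

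## 2. Model, estimation problem and statistical approach

On a filtered probability space with a $p$-dimensional Brownian motion $W$, $p\ge2$, we consider log-prices and observations

$$X_t=X_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dW_s,\qquad Y_i=X_{i/n}+\epsilon_i,\quad i=0,\dots,n. \tag{1}$$

The spot covariance is $c_t=\sigma_t\sigma_t^\top$ and the integrated covariance is $\Sigma=\int_0^1c_t\,dt$. The noise covariances are bounded by a known level $\eta\in[0,n]$. We put

$$N=n\wedge\sqrt{n/\eta}\ \ge1,$$

with $N=n$ for $\eta=0$. The operator norm is $\|\cdot\|$ and the Frobenius norm is $\|\cdot\|_F$.

### 2.1. Estimating the spectrum

For a symmetric matrix $A$, let $\lambda(A)$ be the vector of its decreasingly ordered eigenvalues and $F_A$ their empirical distribution function. For ordered vectors we use the loss

$$d(\lambda,\lambda')=\frac1p\sum_{j=1}^p|\lambda_j-\lambda_j'|.$$

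It equals the $L^1$-distance of the empirical distribution functions, that is, their Wasserstein distance. The rate to be established is

$$\rho=\rho(p,N)=\begin{cases}\sqrt{p/N}\,/\log p,&p\le N,\\[2pt] \log(ep/N)/\log p,&p>N.\end{cases} \tag{2}$$

To illustrate the method by a comparison, let $x$ and $y$ be independent unbiased estimates of one quantity from two disjoint windows. Bibinger and Winkelmann (2018) compare them through

$$g(x,y)=2f\big(\tfrac{x+y}2\big)-f(x)-f(y).$$

The first-order terms cancel. What remains is the curvature of $f$ times the squared estimation noise, and they choose $f$ to make this term pivotal. Up to a constant factor, its mean is also the leading bias of the plug-in estimate $f(\frac{x+y}2)$. It therefore provides a bias correction which needs no variance estimate. For $f(x)=x^2$ the correction is exact:

$$f\big(\tfrac{x+y}2\big)+\tfrac12g(x,y)=xy.$$

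Similarly, products of estimates from $r$ different windows are free of the noise bias of an $r$-th power. We use them to estimate $p^{-1}\operatorname{tr}e^{\mathrm it\Sigma}$ and then apply Fourier inversion.

### 2.2. Local spectral statistics

Let $N\ge16$, since otherwise any estimate in $[0,1]^p$ attains the rate. Set $\ell=2\lceil n/N\rceil$ and $k_*=\lfloor n/\ell\rfloor-1$. Window $k\in\{1,\dots,k_*\}$ consists of the indices $(k-1)\ell,\dots,(k+1)\ell$. With the sine weights $\phi(i)=\sin(\pi i/(2\ell))\mathbb 1_{\{0\le i\le2\ell\}}$, define

$$S_k'=\sum_{\substack{0<i<2\ell\\ i\text{ odd}}}\phi(i)\big(Y_{(k-1)\ell+i+1}-Y_{(k-1)\ell+i-1}\big),$$

and let $S_k''$ be the same sum over even $i$. The local estimates and the pilot estimator are

$$\zeta_k=\frac{S_k'S_k''^\top+S_k''S_k'^\top}{2\cos(\pi/(2\ell))},\qquad \hat\Sigma=\sum_{k=1}^{k_*}\zeta_k. \tag{3}$$

The statistics $S_k'$ and $S_k''$ have no observation in common, a device going back to Zhou (1996). Hence $\zeta_k$ needs no correction for the noise covariance. The windows overlap so that the time weights add up to one, which makes smoothness of $c$ unnecessary.

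### 2.3. The estimator

We first thin the windows. Toss fair coins $\beta_1,\dots,\beta_{k_*+2}\in\{0,1\}$, independent of everything else, and let

$$\mathcal K=\{k\le k_*:(\beta_k,\beta_{k+1},\beta_{k+2})=(1,0,0)\}.$$

Each window is selected with probability $1/8$, and selected windows are disjoint. With $M_k=8\zeta_k$, put

$$\hat m_r=\frac1p\sum_{\substack{k_1,\dots,k_r\in\mathcal K\\ \text{distinct}}}\operatorname{tr}(M_{k_1}\cdots M_{k_r}),\qquad \hat\varphi_R(z)=1+\sum_{1\le r\le R}\frac{(\mathrm iz)^r}{r!}\hat m_r. \tag{4}$$

The sum is finite also for $R=\infty$, and we write $\hat\varphi=\hat\varphi_\infty$.

Let $\chi$ be the characteristic function of the density $\frac3{8\pi}\big(\frac{\sin(x/4)}{x/4}\big)^4$. It vanishes outside $[-1,1]$. Define

$$\tilde F(x)=\frac12-\frac1\pi\int_0^T\operatorname{Im}\big(e^{-\mathrm itx}\hat\varphi_R(t)\big)\,\chi(t/T)\,\frac{dt}t. \tag{5}$$

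Let $\mathcal U$ be the set of $x\in[0,1]$ within distance $\delta$ of an eigenvalue of $\hat\Sigma$. Set $\hat F=\tilde F$ on $\mathcal U$ and $\hat F=F_{\hat\Sigma}$ on $[0,1]\setminus\mathcal U$. Our estimator $\hat\lambda$ is an ordered vector in $[0,1]^p$ whose empirical distribution function is closest to $\hat F$ in $L^1[0,1]$. For a small constant $\kappa>0$, the tuning parameters are

$$\begin{aligned}&R=\infty,&&T=\kappa/\rho,&&\delta=\sqrt{p/N}\,\log p,&&\text{if }p\le N,\\ &R=\lfloor\kappa/\rho\rfloor,&&T=\kappa R,&&\delta=\infty,&&\text{if }p>N.\end{aligned} \tag{6}$$

## 3. Minimax theory

### 3.1. Assumptions with discussion

**Assumption 1.** The processes $b$ and $\sigma$ are progressively measurable, with $\|c_t\|\le1$ and $|b_t|^2\le p\wedge N$.

The bound on $c$ fixes the scale. For $p\le N$, the drift condition holds if every component is bounded by one.

**Assumption 2.** Each $\epsilon_i$ is centered and $\mathcal F_{i/n}$-measurable, with $\|\operatorname{Cov}(\epsilon_i)\|\le\eta$. For $i\ge1$ it is independent of $\mathcal F_{i/n-}$.

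Only second moments are required. The law of the noise is unknown, may change with $i$, and may have any dependence across assets.

**Assumption 3.** The processes $(b,\sigma)$, $W$ and $(\epsilon_i)$ are mutually independent.

This allows every deterministic covariance path and every stochastic volatility model without leverage. Correlations and eigenvectors may change arbitrarily fast. Zheng and Li (2011) and Xia and Zheng (2018) permit some leverage in their scalar factor, so their class is not contained in ours. Theorem 3 shows that Assumption 3 cannot simply be dropped.

We consider three nested classes of models:

- $\mathcal P_{\rm fb}$, the class with feedback, is defined by Assumptions 1 and 2.
- $\mathcal P_{\rm ex}$, the exogenous class, is defined by Assumptions 1–3.
- $\mathcal P_{\rm const}$ has $X_0=0$, $b=0$, a constant nonrandom $c_t=\Sigma$ with eigenvalues in $[1/4,3/4]$, and $N(0,\eta I)$ noise.

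The minimax risk of a class $\mathcal P$ is

$$\mathcal R(\mathcal P)=\inf_{\tilde\lambda}\sup_{\mathcal P}\mathbb E\,d(\tilde\lambda,\lambda(\Sigma)),$$

where the infimum is over all, possibly randomized, estimators based on $Y_0,\dots,Y_n$.

### 3.2. Results

All statements hold for every $p\ge2$, $n\ge1$ and $\eta\in[0,n]$, with universal constants.

**Theorem 1.** *There are $\kappa>0$ and $C<\infty$ such that the estimator of Section 2.3 satisfies*

$$\sup_{\mathcal P_{\rm ex}}\mathbb E\,d(\hat\lambda,\lambda(\Sigma))\le C\rho(p,N).$$

**Theorem 2.** *There is $C<\infty$ such that $\mathcal R(\mathcal P_{\rm const})\ge\rho(p,N)/C$.*

Thus arbitrary time variation and an unknown noise law do not change the rate. Taking $\eta=0$ and a constant covariance gives the classical problem.

**Corollary 1.** *For $n$ i.i.d. observations from $N(0,\Sigma)$ with $\|\Sigma\|\le1$, the minimax risk for the eigenvalues under the loss $d$ is of order $\rho(p,n)$.*

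For $p\asymp n$ this removes the factor $\log\log p$ from the bound of Kong and Valiant (2017) in the Gaussian case, and shows that no further improvement is possible. Their bound also covers non-Gaussian samples.

The logarithmic gain disappears when volatility can react to the past.

**Theorem 3.** *There is $C<\infty$ such that*

$$C^{-1}\big(\sqrt{p/N}\wedge1\big)\le\mathcal R(\mathcal P_{\rm fb})\le C\big(\sqrt{p/N}\wedge1\big).$$

*The upper bound is attained by the eigenvalues of $\hat\Sigma$, truncated to $[0,1]$.*

The lower bound uses two models in which the observations have exactly the same law. In one, the covariance is constant and has a dispersed spectrum. In the other it is updated from past prices, and its integral is much closer to a multiple of the identity.

The consistency thresholds can now be read off from the rates.

**Corollary 2.** *Fix $\eta>0$ and let $p=p_n$. Uniformly consistent estimation of the spectrum is possible over $\mathcal P_{\rm ex}$ if and only if $p\le n^{1/2+o(1)}$, and over $\mathcal P_{\rm fb}$ if and only if $p=o(\sqrt n)$. For $\eta=0$ the conditions are $p\le n^{1+o(1)}$ and $p=o(n)$.*

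## 4. Implementation

The estimator requires upper bounds on the spot covariance and on the noise level. The coin tosses can be removed by averaging $\hat\lambda$ over them, which does not increase the risk because the loss is convex. We have not optimized $\kappa$ or the other constants. Direct evaluation of (4) is expensive, and we make no claim about computing time or numerical performance.

## 5. Conclusion

Products of local spectral estimates over disjoint windows recover the spectrum of the integrated covariance at the optimal rate, whatever the exogenous variation of the covariance over time. They improve on the rate $\sqrt{p/N}$ by a factor $\log p$ for $p\le N$, and remain consistent somewhat beyond $p=N$. Feedback from prices to volatility rules out both gains. Price jumps, asynchronous trading and serially dependent noise are not covered here.

## 6. Proofs

### 6.1. Preliminaries

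Throughout, $C$ is a universal constant that may change from line to line, while $C_0,C_1,C_2\ge1$ are fixed. The Hoffman–Wielandt inequality states that for symmetric matrices

$$\sum_j\big(\lambda_j(A)-\lambda_j(B)\big)^2\le\|A-B\|_F^2,\quad\text{hence}\quad d(\lambda(A),\lambda(B))\le p^{-1/2}\|A-B\|_F. \tag{7}$$

We also have

$$N^{-1/2}\le C\rho. \tag{8}$$

For $p\le N$ this follows from $\log p\le\sqrt p$, and for $p>N$ from $\log p\le(1+\log N)\log(ep/N)$. In particular, the upper bounds are trivial for $N<16$.

Let $N\ge16$. Then $\ell/n\le4/N$, $\ell^2\ge4n\eta$ and $k_*\le N$. Decompose

$$S_k'=u_k'+G_k'+E_k',\qquad u_k'=\int_0^1\phi_k'(t)b_t\,dt,\qquad G_k'=\int_0^1\phi_k'(t)\sigma_t\,dW_t,$$

where $E_k'$ is the noise part, and decompose $S_k''$ likewise. The step functions $\phi_k',\phi_k''$ take values in $[0,1]$ and vanish outside window $k$. On the $i$-th sampling interval of the window, one of them equals $\phi(i)$ and the other $\phi(i-1)$.

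Put $w_k=\phi_k'\phi_k''/\cos(\pi/(2\ell))$ and $\Sigma_k=\int_0^1w_k(t)c_t\,dt$. For $1\le i\le\ell$,

$$\phi(i)\phi(i-1)+\phi(\ell+i)\phi(\ell+i-1)=\cos(\pi/(2\ell)).$$

Hence $0\le\sum_kw_k\le1$, with value one on $(\ell/n,k_*\ell/n]$. It follows that

$$\|\Sigma_k\|\le\frac CN,\qquad\Big\|\sum_k\Sigma_k-\Sigma\Big\|\le\frac CN,\qquad|u_k'|^2+|u_k''|^2\le\frac{C(p\wedge N)}{N^2}. \tag{9}$$

The noise part $E_k'$ is the sum of $(\phi(j-1)-\phi(j+1))\epsilon_{(k-1)\ell+j}$ over even $j\in[0,2\ell]$, and $E_k''$ is the sum over odd $j$. The coefficients are at most $\pi/\ell$ in modulus. So for each of the two parts,

$$\eta\cdot(\text{sum of squared coefficients})\le15\eta/\ell\le C/N. \tag{10}$$

### 6.2. The pilot estimator

**Lemma 1.** *Under Assumptions 1 and 2, $\mathbb E\|\hat\Sigma-\Sigma\|_F^2\le Cp^2/N$.*

*Proof.* Let $\xi_i=\int_{(i-1)/n}^{i/n}\sigma_t\,dW_t$. The sequence $(z_s)=(\epsilon_0,\xi_1,\epsilon_1,\xi_2,\dots)$ consists of martingale differences for the filtration $\mathcal F_0,\mathcal F_{1/n-},\mathcal F_{1/n},\dots$. The conditional mean of $|z_s|^2$ is at most $v_s$, where $v_s=p/n$ for the $\xi_i$ and $v_s=p\eta$ for the $\epsilon_i$.

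Write $Z_k'=G_k'+E_k'=\sum_s\alpha_s'z_s$ and $Z_k''=G_k''+E_k''=\sum_s\alpha_s''z_s$. By (10), the sums $\sum_s\alpha_s'^2v_s$ and $\sum_s\alpha_s''^2v_s$ are at most $Cp/N$. No $\epsilon_i$ occurs in both $Z_k'$ and $Z_k''$. Therefore

$$Z_k'Z_k''^\top-\cos\big(\tfrac\pi{2\ell}\big)\Sigma_k=\sum_{s'<s}\alpha_{s'}'\alpha_s''z_{s'}z_s^\top+\sum_{s'<s}\alpha_s'\alpha_{s'}''z_sz_{s'}^\top+\sum_i(\phi_k'\phi_k'')\big(\tfrac in\big)\Big(\xi_i\xi_i^\top-\int_{(i-1)/n}^{i/n}c_t\,dt\Big),$$

where the step functions are taken left-continuous.

Each of the three sums is a sum of martingale differences. The first two have mean squared Frobenius norm at most $(Cp/N)^2$. The Burkholder–Davis–Gundy inequality gives $\mathbb E|\xi_i|^4\le Cp^2/n^2$, so the third contributes at most $C\ell p^2/n^2\le C(p/N)^2$.

The left-hand side is $\mathcal F_{(k+1)\ell/n}$-measurable and has conditional mean zero given $\mathcal F_{(k-1)\ell/n}$. These terms are thus orthogonal for windows with $|k-k'|\ge2$, and their sum over $k$ has mean square at most $Cp^2/N$.

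By (9), the terms containing $u_k'$ or $u_k''$ have total $L^2$-norm at most

$$CN\Big(\frac{\sqrt p}N\sqrt{\frac pN}+\frac p{N^2}\Big)\le\frac{Cp}{\sqrt N}.$$

Finally, $\|\sum_k\Sigma_k-\Sigma\|_F\le C\sqrt p/N$. ∎

### 6.3. Products over disjoint windows

In this subsection Assumptions 1–3 hold. Let $\mathbb E_*$ denote expectation given $(b,\sigma,\mathcal K)$. For $k\in\mathcal K$ put $A_k=\mathbb E_*M_k$ and $D_k=M_k-A_k$, and let $A=\sum_{k\in\mathcal K}A_k$. Selected windows share no Brownian increment and no noise variable, so the $D_k$ are conditionally independent.

**Lemma 2.**

(a) *We have $\sum_k\|A_k\|\le C_0$ and $\sum_k\|A_k\|^2\le C_0/N$.*

(b) *We have $\mathbb E\,d(\lambda(A),\lambda(\Sigma))\le CN^{-1/2}$.*

(c) *The covariance $\mathbb E_*[(D_k)_{ij}(D_k)_{i'j'}]$ is a sum of at most twelve terms of the form $P_{ii'}Q_{jj'}$ or $P_{ij'}Q_{ji'}$. The matrices $P,Q$ do not depend on $i,j,i',j'$, and $\|P\|\|Q\|\le C/N^2$.*

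*Proof.* Conditionally, $(G_k',G_k'')$ is centered Gaussian, and $(G_k',G_k'')$, $E_k'$, $E_k''$ are independent. Thus

$$A_k=8\Sigma_k+\frac{4(u_k'u_k''^\top+u_k''u_k'^\top)}{\cos(\pi/(2\ell))}.$$

By (9), $\|A_k\|\le C/N$, which proves (a).

The variables $8\cdot\mathbb 1_{\{k\in\mathcal K\}}-1$ are centered, bounded, 2-dependent and independent of $\sigma$. Hence

$$\mathbb E\Big\|\sum_k\big(8\cdot\mathbb 1_{\{k\in\mathcal K\}}-1\big)\Sigma_k\Big\|_F^2\le CN\cdot\frac p{N^2}.$$

The drift terms in $A$ have total Frobenius norm at most $C(p\wedge N)/N\le C\sqrt{p/N}$. With (9) we obtain $\mathbb E\|A-\Sigma\|_F^2\le Cp/N$, and (7) gives (b).

For (c), drop the index $k$. Every monomial in the expansion of $S_i'S_j''S_{i'}'S_{j'}''$ contains at most two entries of $E'$ and at most two of $E''$. Its mean is therefore the same as for Gaussian noise with the same covariances. Isserlis' formula gives

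$$\begin{aligned}\operatorname{Cov}_*(S_i'S_j'',S_{i'}'S_{j'}'')={}&(\mathbb E_*S'S'^\top)_{ii'}(\mathbb E_*S''S''^\top)_{jj'}+(\mathbb E_*S'S''^\top)_{ij'}(\mathbb E_*S''S'^\top)_{ji'}\\&-2(u'u'^\top)_{ii'}(u''u''^\top)_{jj'}.\end{aligned}$$

All six matrices have norm at most $C/N$, by (9) and (10). Symmetrizing in $(i,j)$ and in $(i',j')$ proves (c). ∎

The next lemma shows that summing over all orders of the factors costs much less than the triangle inequality suggests.

**Lemma 3.** *Let $D_1,\dots,D_r$ be independent centered real $p\times p$ matrices. Suppose that the covariance of each is a finite sum of terms as in Lemma 2(c), whose products $\|P\|\|Q\|$ add up to at most $v$. For every permutation $\omega$ of $\{1,\dots,r\}$, let $\mathcal T_\omega$ be an average of traces*

$$\operatorname{tr}(B_0D_{\omega(1)}B_1\cdots D_{\omega(r)}B_r)$$

*over nonrandom complex matrices with $\prod_j\|B_j\|\le\beta$. Then*

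$$\mathbb E\Big|\sum_\omega\mathcal T_\omega\Big|^2\le2r\cdot r!\,\beta^2v^r\prod_{j=0}^{r-1}(p+2j).$$

*Proof.* Label the row index of $D_j$ by $(j,1)$ and its column index by $(j,2)$. Merge $B_rB_0$ into one matrix. In a trace with order $\omega$, the matrices $B$ then link the $2r$ labels along the perfect matching $\mathfrak m_\omega$ which pairs $(\omega(l),2)$ with $(\omega(l+1),1)$, cyclically in $l$.

Consider the mean of a trace with order $\omega$ times the conjugate of a trace with order $\omega'$. By independence, it is a sum over the choices of one covariance term for each $j$. Put $e_j=0$ if the chosen term has the form $P_{ii'}Q_{jj'}$, and $e_j=1$ otherwise. Let $\mathfrak m_{\omega',e}$ arise from $\mathfrak m_{\omega'}$ by exchanging the labels $(j,1)$ and $(j,2)$ whenever $e_j=1$.

For a fixed choice, every summation index occurs in exactly two of the matrices $B,\bar B',P,Q$. The sum over all indices therefore factorizes into one trace for each cycle of $\mathfrak m_\omega\cup\mathfrak m_{\omega',e}$. Each trace is bounded by $p$ times the product of the norms of its factors. Writing $\#$ for the number of cycles, we get

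$$\big|\mathbb E\,\mathcal T_\omega\overline{\mathcal T_{\omega'}}\big|\le\beta^2v^r\sum_{e\in\{0,1\}^r}p^{\#(\mathfrak m_\omega\cup\mathfrak m_{\omega',e})}.$$

A given matching $\mathfrak m$ equals $\mathfrak m_{\omega',e}$ for at most $2r$ pairs $(\omega',e)$. Indeed, suppose we know the label at which the first factor is entered. We leave that factor through its other label, follow $\mathfrak m$ to the next factor, and so on. This determines $\omega'$ and $e$.

Finally, Isserlis' formula for $Z\sim N(0,I_p)$ gives

$$\sum_{\mathfrak m}p^{\#(\mathfrak m_\omega\cup\mathfrak m)}=\mathbb E|Z|^{2r}=\prod_{j=0}^{r-1}(p+2j),$$

where the sum runs over all perfect matchings. Summation over the $r!$ orders $\omega$ completes the proof. ∎

**Proposition 1.** *Let $\varphi_A(t)=p^{-1}\operatorname{tr}e^{\mathrm itA}$. For real $t$ and complex $z$,*

$$|\mathbb E_*\hat\varphi(t)-\varphi_A(t)|\le C\,\frac{t^2}N\,e^{Ct^2/N}, \tag{11}$$

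$$\mathbb E_*|\hat\varphi(z)-\mathbb E_*\hat\varphi(z)|^2\le\frac{C|z|^2}{Np}\exp\Big(C|\operatorname{Im}z|+C|z|\sqrt{\frac pN}+\frac{C|z|^2}N\Big). \tag{12}$$

*If $p>N$ and $1\le r\le p$, then*

$$\big(\mathbb E_*|\hat m_r-p^{-1}\operatorname{tr}A^r|^2\big)^{1/2}\le p^{-1}(ep/N)^{C_1r}. \tag{13}$$

*Proof.* Let $(U_k)$ be auxiliary i.i.d. uniform variables on $[0,1]$. All products over $k\in\mathcal K$ below are ordered by increasing $U_k$. Each order of $r$ given indices has probability $1/r!$, so that

$$\hat\varphi(z)=\mathbb E_U\,p^{-1}\operatorname{tr}\prod_k(I+\mathrm izM_k). \tag{14}$$

For real $a$ we have $|1+\mathrm iza|^2=1-2a\operatorname{Im}z+|z|^2a^2$. By Lemma 2(a), for every subset of the indices,

$$\prod_k\|I+\mathrm izA_k\|\le\beta(z):=\exp\big(C_0|\operatorname{Im}z|+C_0|z|^2/N\big). \tag{15}$$

**Step 1: Bias.** For $u\in[0,1]$ let

$$\Psi(u)=\mathbb E_U\prod_{k:U_k\le u}(I+\mathrm itA_k)=\sum_{r\ge0}\frac{(\mathrm itu)^r}{r!}\sum_{\text{distinct}}A_{k_1}\cdots A_{k_r}.$$

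Let $\Psi_k$ be the same expression with the index $k$ left out. Differentiating the series and grouping by the last index gives $\Psi'=\mathrm it\sum_k\Psi_kA_k$. The product representation and (15) give $\|\Psi-\Psi_k\|\le|t|\,\|A_k\|\,\beta(t)$. Hence

$$\|\Psi'-\mathrm it\Psi A\|\le C_0t^2\beta(t)/N.$$

The derivative of $\Psi(u)e^{-\mathrm ituA}$ obeys the same bound, since $e^{-\mathrm ituA}$ is unitary. So does $\|\Psi(1)-e^{\mathrm itA}\|$, by integration. Conditional independence gives $\mathbb E_*\hat\varphi(t)=p^{-1}\operatorname{tr}\Psi(1)$, and (11) follows.

**Step 2: Variance.** Insert $I+\mathrm izM_k=(I+\mathrm izA_k)+\mathrm izD_k$ in (14) and expand. This gives

$$\hat\varphi(z)-\mathbb E_*\hat\varphi(z)=\sum_{\emptyset\ne J\subset\mathcal K}H_J,$$

where $H_J$ contains the factor $D_k$ exactly for $k\in J$. The $H_J$ are conditionally orthogonal.

For $|J|=r$, condition in $\mathbb E_U$ on the relative order of $(U_k)_{k\in J}$. We obtain $H_J=\frac{(\mathrm iz)^r}{p\,r!}\sum_\omega\mathcal T_\omega$, with $\mathcal T_\omega$ as in Lemma 3, $\beta=\beta(z)$ and $v=C/N^2$. There are at most $N^r/r!$ sets of size $r$. The left-hand side of (12) is thus at most

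$$\frac{\beta(z)^2}{p^2}\sum_{r\ge1}\frac{2r}{(r!)^2}\Big(\frac{C|z|^2}N\Big)^r\prod_{j=0}^{r-1}(p+2j)\le\frac{C|z|^2\beta(z)^2}{Np}\sum_{s\ge0}\Big(\frac{C|z|^2}N\Big)^s\frac{(p+2s)^s}{(s!)^2}.$$

Now use $(p+2s)^s\le(2p)^s+(4e)^ss!$ and $\sum_sx^s/(s!)^2\le e^{2\sqrt x}$. This proves (12).

**Step 3: Moments.** Apply Cauchy's formula for the $r$-th Taylor coefficient on the circle $|z|=r\sqrt{N/p}$. There the exponent in (12) is at most $Cr$. By Minkowski's inequality and $r!\le r^r$, the conditional standard deviation of $\hat m_r$ is at most

$$C\,\frac rp\,e^{Cr}(p/N)^{r/2}.$$

The difference $p^{-1}\operatorname{tr}A^r-\mathbb E_*\hat m_r$ consists of the products with a repeated index. It vanishes for $r=1$. For $r\ge2$, Lemma 2(a) bounds it by

$$\binom r2\frac{C_0^{r-1}}N=\frac1p\cdot\frac pN\binom r2C_0^{r-1}.$$

Since $ep/N\ge e$, the two bounds imply (13). ∎

### 6.4. Proof of Theorem 1

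**Step 1: Error decomposition.** Let $F_{A,T}$ be the convolution of $F_A$ with the law whose characteristic function is $\chi(\cdot/T)$. This law has first absolute moment at most $C/T$, so $\|F_{A,T}-F_A\|_{L^1}\le C/T$. By Fourier inversion, $F_{A,T}$ is given by (5) with $\varphi_A$ in place of $\hat\varphi_R$. Plancherel's identity yields

$$\mathbb E\|\tilde F-F_{A,T}\|_{L^2}^2\le V:=\int_0^T\frac{\mathbb E|\hat\varphi_R(t)-\varphi_A(t)|^2}{t^2}\,dt.$$

Let $\tilde\lambda_j$ be the ordered eigenvalues of $\hat\Sigma$ and $\lambda_j$ those of $\Sigma$. The interval between $\tilde\lambda_j$ and $\lambda_j$ meets $[0,1]\setminus\mathcal U$ in a set of measure at most $(|\tilde\lambda_j-\lambda_j|-\delta)_+\le|\tilde\lambda_j-\lambda_j|^2/\delta$. By (7) and Lemma 1,

$$\mathbb E\int_{[0,1]\setminus\mathcal U}|F_{\hat\Sigma}-F_\Sigma|\le\frac{Cp}{N\delta}.$$

The set $\mathcal U$ has measure at most $2p\delta\wedge1$. The definition of $\hat\lambda$ implies $d(\hat\lambda,\lambda(\Sigma))\le2\|\hat F-F_\Sigma\|_{L^1[0,1]}$. With Lemma 2(b) and the Cauchy–Schwarz inequality on $\mathcal U$, we conclude that

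$$\mathbb E\,d(\hat\lambda,\lambda(\Sigma))\le C\Big(\frac1T+\frac1{\sqrt N}+\frac p{N\delta}+\sqrt{(p\delta\wedge1)V}\Big). \tag{16}$$

The second term is at most $C\rho$ by (8). The third equals $\rho$ for $p\le N$ and vanishes for $p>N$.

**Step 2: The case $p\le N$.** Here $1/T=\rho/\kappa$ and $T\sqrt{p/N}=\kappa\log p$. For $\kappa\le1$ we also have $T^2/N\le(\log p)^2/p\le1$. By (11) and (12), for $t\le T$,

$$\frac{\mathbb E|\hat\varphi(t)-\varphi_A(t)|^2}{t^2}\le\frac{C\big(p^{C\kappa}+(\log p)^2\big)}{Np}\le\frac C{N\sqrt p},$$

provided that $\kappa$ is small enough. Since $\delta T=\kappa(\log p)^2$,

$$\sqrt{p\delta V}\le C\,p^{1/4}N^{-1/2}\log p\le C\rho.$$

**Step 3: The case $p>N$.** If $R=0$, then $\rho>\kappa$, and the claim holds because the loss is at most one. Otherwise $\kappa/(2\rho)\le R\le\kappa\log p$, and so $1/T\le2\rho/\kappa^2$.

Choose $\kappa$ with $\kappa(C_1+1)\le1/2$ and $2eC_0\kappa\le1$. For $r\le R$, the right-hand side of (13) is at most $p^{C_1\kappa-1}$. Moreover $e^T\le p^\kappa$ and $\|A\|\le C_0$. Hence, for $t\le T$,

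$$\big(\mathbb E|\hat\varphi_R(t)-\varphi_A(t)|^2\big)^{1/2}\le te^Tp^{C_1\kappa-1}+C_0t\sum_{r\ge R}\frac{(C_0T)^r}{r!}\le Ct\big(p^{-1/2}+2^{-R}\big).$$

The last step uses $(C_0T)^r/r!\le(eC_0T/r)^r\le2^{-r}$ for $r\ge R$. As $T\le R\le\log p$, we get

$$\sqrt V\le C\sqrt R\,\big(p^{-1/2}+2^{-R}\big)\le C/R\le C\rho/\kappa.$$

In both cases (16) proves the theorem. ∎

### 6.5. Proof of Theorem 2

**Step 1: Reduction to spectral statistics.** In $\mathcal P_{\rm const}$, the observation $Y_0$ is independent of the others and carries no information. The matrix $((i\wedge j)/n)_{i,j\le n}$ is diagonalized by a discrete sine basis, with eigenvalues

$$g_j=\Big(4n\sin^2\frac{(2j-1)\pi}{4n+2}\Big)^{-1}\le\frac{9n}{4j^2}.$$

Write $\Sigma=\frac12(I+\Delta)$. After transforming and rescaling, the data are independent vectors

$$Z_j\sim N(0,I+w_j\Delta),\qquad w_j=(1+2\eta/g_j)^{-1}\in(0,1],\qquad j=1,\dots,n.$$

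Comparison with an integral gives

$$\sum_jw_j^2\le n\wedge\frac\pi4\sqrt{\frac{9n}{8\eta}}\le N. \tag{17}$$

**Step 2: Two priors.** Put $y=e(p\vee N)/N$, and for a small constant $\tau_0\le1/2$ let

$$R=12\Big\lceil\frac{\log p}{\log y}\Big\rceil,\qquad\tau=\tau_0\sqrt{\frac{p\wedge N}N}.$$

Then $\tau/R\ge\tau_0\rho/C$.

We use a pair of Chebyshev laws, as in Kong and Valiant (2017). For $J$ uniform on $\{0,\dots,R-1\}$, let $\nu_0$ be the law of $\cos(2J\pi/R)$ and $\nu_1$ the law of $\cos((2J+1)\pi/R)$. Both integrate the Chebyshev polynomials of degrees $1,\dots,R-1$ to zero. Their moments of order less than $R$ therefore agree.

The support of $\nu_0$ contains $0$ and $\pm1/2$. The law $\nu_1$ gives mass $1/3$ to $(-1/2,1/2)$. Its atoms in this interval have distance at least $\frac{\sqrt3}2\cdot\frac\pi R\ge\frac2R$ from the support of $\nu_0$.

Let $L=\lfloor p/2\rfloor$, and let $v_1,\dots,v_L$ be the first $L$ columns of a Haar orthogonal matrix. Under prior $h\in\{0,1\}$, we take

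$$\Delta=\tau\sum_{l=1}^L\vartheta_lv_lv_l^\top,$$

with $\vartheta_l$ i.i.d. from $\nu_h$ and independent of the vectors. Both priors are supported on $\mathcal P_{\rm const}$. Let $\mathbb P_0$ and $\mathbb P_1$ be the resulting laws of the data.

**Step 3: Changing one eigenvalue at a time.** We pass from $\mathbb P_0$ to $\mathbb P_1$ in $L$ steps, changing the law of one $\vartheta_l$ in each. In step $l$, condition on all $(v_j,\vartheta_j)$ with $j\ne l$.

Then $v_l$ is uniform on the unit sphere of the orthogonal complement of the other $v_j$. This space has dimension $q=p-L+1\in[p/2,p]$. The components of the data in the span of the other $v_j$ are independent of the remaining components, and their law does not involve $(v_l,\vartheta_l)$. By convexity of the total variation distance,

$$\operatorname{TV}(\mathbb P_0,\mathbb P_1)\le L\,\operatorname{TV}(\mathbb Q_0,\mathbb Q_1). \tag{18}$$

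Here $\mathbb Q_h$ is the mixture of $\bigotimes_jN(0,I_q+\tau\vartheta w_jvv^\top)$ over $\vartheta\sim\nu_h$ and uniform $v\in S^{q-1}$.

**Step 4: A single spike.** Let $\Lambda_{\vartheta,v}$ be the density of this product law with respect to the standard normal law. A Gaussian integral gives, under the standard normal law,

$$\mathbb E\,\Lambda_{\vartheta,v}\Lambda_{\vartheta',v'}=\prod_j\big(1-\tau^2\vartheta\vartheta'w_j^2\langle v,v'\rangle^2\big)^{-1/2}.$$

Averaging over $v$ and $v'$ yields a power series $\sum_k\gamma_k(\tau^2\vartheta\vartheta')^k$ with $\gamma_k\ge0$.

By (17), $\sum_jw_j^{2s}\le N$ for all $s\ge1$. Hence the Taylor coefficients of

$$\prod_j(1-xw_j^2)^{-1/2}=\exp\Big(\sum_{s\ge1}\frac{x^s}{2s}\sum_jw_j^{2s}\Big)$$

are at most those of $(1-x)^{-N/2}$. Also $\mathbb E\langle v,v'\rangle^{2k}=\prod_{i<k}\frac{1+2i}{q+2i}$, with the product starting at $i=0$. Therefore

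$$\gamma_k\le\prod_{i=0}^{k-1}\frac{1+2i}{q+2i}\cdot\frac{N+2i}{2+2i}\le\prod_{i=0}^{k-1}\frac{N+2i}{q+2i}. \tag{19}$$

Bounding the $L^1$-distance of the two mixture densities by their $L^2$-distance, we find

$$\operatorname{TV}(\mathbb Q_0,\mathbb Q_1)^2\le\frac14\sum_k\gamma_k\tau^{2k}\Big(\int x^k\,d(\nu_0-\nu_1)\Big)^2\le\sum_{k\ge R}\gamma_k\tau^{2k}.$$

If $p\le N$, every factor on the right of (19) is at most $2N/p$. If $p>N$, every factor is at most $2$. In that case the first $R$ factors are also at most $2(N+2R)/p\le C\sqrt{N/p}$, because $R\le C\sqrt p$. In both cases,

$$\sum_{k\ge R}\gamma_k\tau^{2k}\le2\big(C\tau_0^2y^{-1/2}\big)^R\le2\big(C\tau_0^2\big)^Rp^{-6}.$$

For a sufficiently small universal $\tau_0$, this is at most $(5p)^{-2}$. Then (18) gives $\operatorname{TV}(\mathbb P_0,\mathbb P_1)\le1/10$.

**Step 5: Separation.** Let $f(x)$ be the distance from $x$ to $\{\frac12(1+\tau u):u\in\operatorname{supp}\nu_0\}$, and put $\Phi(\lambda)=p^{-1}\sum_jf(\lambda_j)$. The functional $\Phi$ is 1-Lipschitz for $d$.

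Under prior 0 we have $\Phi(\lambda(\Sigma))=0$. Under prior 1, the fraction of the $\vartheta_l$ lying in $(-1/2,1/2)$ has mean $1/3$. It is therefore at least $1/6$ with probability at least $1/5$. Since $L\ge p/3$, on this event $\Phi(\lambda(\Sigma))\ge2s$, where $s=\tau/(36R)$.

For any estimator $\tilde\lambda$, the probabilities of $d(\tilde\lambda,\lambda(\Sigma))\ge s$ under the two priors thus add up to at least

$$\mathbb P_0\big(\Phi(\tilde\lambda)\ge s\big)+\mathbb P_1\big(\Phi(\tilde\lambda)<s\big)-\frac45\ge\frac1{10}.$$

Hence $\mathcal R(\mathcal P_{\rm const})\ge s/20\ge\rho/C$. ∎

### 6.6. Proof of Theorem 3

The upper bound follows from Lemma 1 and (7). For $N<128$, the lower bound follows from Theorem 2 and (8). Let $N\ge128$, and put $\tau=\tau_1(\sqrt{p/N}\wedge1)$ with a small constant $\tau_1\le1/2$. We take $X_0=0$, $b=0$ and $N(0,\eta I)$ noise.

**Step 1: Two models with the same observations.** Let $\ell_0=\lceil n/N\rceil$. Split $\{1,\dots,n\}$ into $J\le2N$ consecutive blocks $\{i_{j-1}+1,\dots,i_j\}$ of size at most $\ell_0$. Their time lengths $h_j$ are at most $2/N$. Define the block data

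$$V_j=\Big(X_{i_j/n}-X_{i_{j-1}/n},\ \big(Y_i-X_{i_{j-1}/n}\big)_{i_{j-1}<i\le i_j}\Big).$$

The observations $Y_1,\dots,Y_n$ are a function of $V_1,\dots,V_J$. Let $Q_{j,\Delta}$ be the law of $V_j$ when $c_t=\frac12(I+\Delta)$ on block $j$.

Let $\Gamma$ be diagonal, with $\lfloor p/2\rfloor$ entries $1$, as many entries $-1$, and one zero if $p$ is odd. Let $\Pi$ be the law of $\tau O\Gamma O^\top$, where $O$ is Haar distributed on $SO(p)$.

- In *Model I*, we draw $\Delta\sim\Pi$ once and set $c_t=\frac12(I+\Delta)$ throughout. Let $\Pi_j$ be the posterior of $\Delta$ given $V_1,\dots,V_{j-1}$, and $\bar\Delta_j$ its mean.
- In *Model II*, at the start of block $j$ we draw $\Delta_j$ afresh from $\Pi_j$, evaluated at the realized block data. We set $c_t=\frac12(I+\Delta_j)$ on that block.

The second rule is posterior sampling in the sense of Thompson (1933). Both models belong to $\mathcal P_{\rm fb}$. In both, the conditional law of $V_j$ given $V_1,\dots,V_{j-1}$ is $\int Q_{j,\Delta}\,\Pi_j(d\Delta)$. The observations therefore have the same law in the two models.

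**Step 2: Information per block.** The vector $V_j$ is equivalent to three independent parts: the increment of $X$ over the block, the noise at its endpoint, and the noisy Brownian bridge at the interior points. Interior points exist only if $n\eta>1$, and then $\ell_0^2\le4n\eta$.

The eigenvalues $g$ of the covariance matrix of a standard bridge at these points add up to at most $\ell_0^2/(4n)\le\eta$. After diagonalization, the informative parts are independent $N(0,I+w\Delta)$ vectors. The increment has $w=1$. The bridge components have $w=g/(g+2\eta)$, and these weights add up to at most $1/2$.

Since $x-\log(1+x)\le x^2$ for $|x|\le1/2$, we obtain

$$\operatorname{KL}(Q_{j,\Delta}\,\|\,Q_{j,0})\le\|\Delta\|_F^2\le p\tau^2.$$

The mutual information between $\Delta$ and the block data is at most the mean of the sum of these divergences. Hence

$$\mathbb E\operatorname{KL}(\Pi_j\,\|\,\Pi)\le2Np\tau^2\quad\text{for all }j. \tag{20}$$

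**Step 3: The posterior mean is small.** We use concentration on $SO(p)$. If $G$ is centered and $a$-Lipschitz for the Frobenius norm, then $\log\mathbb Ee^{G(O)}\le Ca^2/p$. For $p\ge3$ this follows from the logarithmic Sobolev inequality, see Meckes (2019, Chapter 5). For $p=2$ it follows from Hoeffding's lemma.

For symmetric $B$, the function $O\mapsto\operatorname{tr}(\tau O\Gamma O^\top B)$ is centered and $2\tau\|B\|_F$-Lipschitz. The Donsker–Varadhan inequality thus gives

$$\operatorname{tr}(\bar\Delta_jB)\le\operatorname{KL}(\Pi_j\,\|\,\Pi)+C_2\tau^2\|B\|_F^2/p.$$

Taking $B=p\bar\Delta_j/(2C_2\tau^2)$ and using (20), we get

$$\mathbb E\|\bar\Delta_j\|_F^2\le8C_2N\tau^4.$$

This bound holds in both models, because $\bar\Delta_j$ is a function of the block data.

**Step 4: Separation.** In Model II, $\Sigma-\frac12I=\frac12\sum_jh_j\Delta_j$, and the $\Delta_j-\bar\Delta_j$ are martingale differences. Hence

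$$\mathbb E\Big\|\sum_jh_j\Delta_j\Big\|_F^2\le2p\tau^2\sum_jh_j^2+2\sum_jh_j\,\mathbb E\|\bar\Delta_j\|_F^2\le p\tau^2\Big(\frac4N+16C_2\tau_1^2\Big)\le\frac{p\tau^2}{16},$$

if $\tau_1$ is small enough. Let $\lambda^0=(\frac12,\dots,\frac12)$. By (7), $\mathbb E\,d(\lambda(\Sigma),\lambda^0)\le\tau/8$ in Model II. In Model I,

$$d(\lambda(\Sigma),\lambda^0)=\tau\lfloor p/2\rfloor/p\ge\tau/3.$$

For any estimator $\tilde\lambda$, the number $d_0=\mathbb E\,d(\tilde\lambda,\lambda^0)$ is the same in both models. If it is infinite, so are both risks. Otherwise the risk is at least $\tau/3-d_0$ in Model I and at least $d_0-\tau/8$ in Model II. One of the two risks is therefore at least $\tau/10$. ∎
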